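\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\hc}{\hat\chi}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\begin{document}
\begin{center}
{\Large\bf On the Rectification\\[4pt] of Skew Young Tableaux}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
In \cite{st-skew} Stanley found the asymptotic behavior of the number
$f^{\lambda/\mu}$ of standard Young tableaux (SYT) of shape $\lambda/\mu$
when $\mu$ is fixed and $\lambda$ grows. When $\lambda$ has a limit shape,
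he deduced it from Biane's formula \cite{biane} for the irreducible
characters of $\fs_n$. Later work allows $\mu$ to grow, either in
proportion to $\lambda$ \cite{mpp,mpt} or more slowly \cite{d-f,tey}. Now
$f^{\lambda/\mu}$ is the degree of the skew character
$\chi^{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}\chi^\nu$, where
$c^\lambda_{\mu\nu}$ is a Littlewood--Richardson coefficient. (Our notation
follows \cite[Ch.~7]{ec2}.) These results therefore estimate the sum
\begin{equation}\label{eq:lr}
 f^{\lambda/\mu}=\sum_{\nu}c^\lambda_{\mu\nu}f^\nu .
\end{equation}
We determine which terms dominate this sum, and we extend Biane's formula to
skew characters.

Throughout, $\theta=\lambda/\mu$ is a skew shape with $n$ cells. If a
uniformly random SYT of shape $\theta$ is rectified by jeu de taquin, then
the shape $\nu\vdash n$ of the result has the distribution
\[ P_\theta(\nu)=c^\lambda_{\mu\nu}f^\nu/f^\theta . \]
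This is also the law of the RSK shape of the reading word
\cite[Ch.~7, App.~1]{ec2}. For $n$ isolated cells, $P_\theta$ is Plancherel
measure. Its limit shape was found by Logan and Shepp and by Vershik and
Kerov \cite{l-s,v-k}, and the law of its first row by Baik, Deift, and
Johansson \cite{bdj}. Biane \cite{biane} found the limit shape of $\nu$ when
$\theta$ is a disconnected union of two ordinary shapes. His theorem on
restrictions also covers the case in which $\mu$ is itself random, namely a
random component of the restriction of $\chi^\lambda$. Unions of
disconnected rows arise from random words \cite{biane2,joh}. We know of no
earlier limit theorem for $\nu$ when $\lambda$ and $\mu$ are general
prescribed large shapes. One obstacle is that Stanley's character formula
fails for skew shapes, as F\'eray and \'Sniady point out \cite{f-s}.

In Section~\ref{sec2} we give an exact formula that recovers the characters
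of $\nu$ from the unrectified tableau. In Section~\ref{sec3} we deduce our
main result, Theorem~\ref{thm:main}. If $\lambda$ and $\mu$ have arbitrary
bounded limit shapes $\omega$ and $\pi$, then $\nu$ has a deterministic
limit shape $\omega\ominus\pi$, and deviations from it have probability
exponentially small in $n$. The free cumulants of this shape are
\[ R_{k+2}(\omega\ominus\pi)=(2k+1)\binom{2k}{k}\iint_{\omega\setminus\pi}
   (y-x)^k\,P_k\bigl(2U(x,y)-1\bigr)\,dx\,dy, \]
where $P_k$ is the Legendre polynomial and $U$ is the limit surface of the
skew tableau. Biane's formula holds for $\chi^{\lambda/\mu}$ with these
cumulants.

In Section~\ref{sec4} we consider an arbitrary skew shape whose rows and
columns have at most $h$ cells. If $h=o(\sqrt n)$, then $\nu$ has the
Plancherel limit shape. If $h=o(n^{1/6})$, then the Baik--Deift--Johansson
theorem holds for $\nu$ unchanged. Both conditions are sharp. In particular,
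the longest increasing subsequence of a random alternating permutation obeys
the Tracy--Widom law, which answers a question in Stanley's survey
\cite{st-alt}.

\section{A formula for $\chi^{\lambda/\mu}$.}\label{sec2}
For a partition $\rho$ with $|\rho|\le n$, put $d(\rho)=|\rho|-\ell(\rho)$
and
\[ \hc^\theta(\rho)=\frac{\chi^\theta(\rho,1^{n-|\rho|})}{f^\theta},\qquad
   \Sigma_\rho(\theta)=(n)_{|\rho|}\,\hc^\theta(\rho), \]
where $(n)_k=n(n-1)\cdots(n-k+1)$. We abbreviate the partition $(k)$ to $k$.
If $\nu$ has law $P_\theta$, then
\begin{equation}\label{eq:avg}
 \hc^\theta(\rho)=\E\,\hc^\nu(\rho).
\end{equation}

Order the cells $b=(i,j)$ of $\theta$ componentwise, and let $\ct(b)=j-i$ be
the content of $b$. The \emph{order polytope} $\co(Q)$ of an $n$-element
poset $Q$ consists of the order-preserving maps $u:Q\to[0,1]$
\cite{st-poly}. A uniform point of $\co(Q)$ is given by
\begin{equation}\label{eq:u}
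 u(b)=t_{T(b)},
\end{equation}
where $T:Q\to\{1,\dots,n\}$ is a uniform linear extension and
$t_1<\dots<t_n$ are $n$ independent uniform points of $[0,1]$, sorted, and
independent of $T$. In particular, $\co(\theta)$ has volume
$Z(\theta):=f^\theta/n!$. Finally let
\[ w_k(t)=(2k+1)\binom{2k}{k}P_k(2t-1), \]
so that
\begin{equation}\label{eq:orth}
 \int_0^1t^i\,w_k(t)\,dt=\delta_{ik},\qquad 0\le i\le k .
\end{equation}

\begin{theorem}\label{thm:exact}
A partition $\nu$ with law $P_\theta$ and a uniform point $u$ of
$\co(\theta)$ can be defined on one probability space so that, for all
$0\le k<n$,
\[ \Sigma_{k+1}(\nu)=\E\Bigl[\,\sum_{b\in\theta}\ct(b)^k\,w_k(u(b))
   \Bigm|\nu\Bigr]. \]
In particular,
$\Sigma_{k+1}(\theta)=\E\sum_{b\in\theta}\ct(b)^k\,w_k(u(b))$.
\end{theorem}

\begin{proof}
Let $m=|\mu|$, and let $V$ be the irreducible unitary representation of
$\fs_{m+n}$ indexed by $\lambda$. Young's orthonormal basis of $V$ is
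indexed by the SYT of shape $\lambda$. The Jucys--Murphy element
$X_i=(1,i)+\dots+(i-1,i)$ multiplies each basis vector by the content of the
cell containing $i$ (see \cite{o-v}). Fix an SYT of shape $\mu$. The basis
vectors $v_T$ whose tableaux extend it are indexed by the SYT $T$ of shape
$\theta$. Their span $W$ is invariant under the copy of $\fs_n$ that
permutes $m+1,\dots,m+n$, and it affords the character $\chi^\theta$.

Let $\Pi_\nu$ be the orthogonal projection of $V$ onto the $\nu$-isotypic
component of $W$. Give the pair $(\nu,T)$ the probability
\[ \langle\Pi_\nu v_T,v_T\rangle/f^\theta\ \ge\ 0 . \]
The sum over $\nu$ is $1/f^\theta$, and the sum over $T$ is
$\tr\Pi_\nu/f^\theta=P_\theta(\nu)$. Define $u$ by \eqref{eq:u}, with the
$t_j$ independent of $(\nu,T)$. Then $\nu$ and $u$ have the required laws.

Let $c_j$ be the content of the cell of $T$ containing $j$. Then
\[ \E[c_j^k\mid\nu]=\frac{\tr(\Pi_\nu X_{m+j}^k)}{\tr\Pi_\nu}
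 =\sum_{i_1,\dots,i_k<m+j}
 \frac{\tr\bigl(\Pi_\nu\,(i_1,m+j)\cdots(i_k,m+j)\bigr)}{\tr\Pi_\nu}. \]
Group the terms according to the set
$I=\{i_1,\dots,i_k\}\setminus\{1,\dots,m\}$. The projection $\Pi_\nu$
commutes with $\fs_n$, and $\fs_n$ acts transitively on the pairs $(I,m+j)$
with $m+j\notin I$ and $|I|$ given. Hence the contribution of $I$ is a number
$a_{|I|}$ that does not otherwise depend on $I$ or $j$. If $|I|=k$, there
are $k!$ terms, and each involves a $(k+1)$-cycle in $\fs_n$. Thus
\[ \E[c_j^k\mid\nu]=\sum_{i=0}^ka_i\binom{j-1}{i},\qquad
   a_k=k!\,\hc^\nu(k+1). \]
The density of $t_j$ is $n\binom{n-1}{j-1}t^{j-1}(1-t)^{n-j}$. Multiplying
it by $\binom{j-1}{i}$ and summing over $j$ gives $n\binom{n-1}{i}t^i$.
Therefore
\[ \E\Bigl[\,\sum_jc_j^k\,w_k(t_j)\Bigm|\nu\Bigr]
 =\sum_{i=0}^ka_i\,n\binom{n-1}{i}\int_0^1t^iw_k(t)\,dt, \]
and by \eqref{eq:orth} this equals $(n)_{k+1}\hc^\nu(k+1)$.
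\end{proof}

For ordinary shapes, expanding powers of Jucys--Murphy elements in this way
is a familiar device \cite{biane,cgs}. Note that the joint law of $\nu$ and
$T$ above is not defined by jeu de taquin. Its advantage is that
$\Sigma_{k+1}(\nu)$ becomes a conditional expectation, so concentration
passes from $u$ to $\nu$. The next lemma supplies the concentration of $u$.
The use of the FKG inequality in this setting goes back to Shepp
\cite{shepp}.

\begin{lemma}\label{lem:poly}
Let $u$ be uniform on $\co(Q)$, where $Q$ has $n$ elements.

\textup{(a)} If $I$ is an order ideal of $Q$ and $v$ is uniform on $\co(I)$,
then $u$ and $v$ can be coupled so that $u\le v$ on $I$.

\textup{(b)} If $|F(u)-F(u')|\le\sum_b|u(b)-u'(b)|$ on $\co(Q)$, then
\[ \E\,e^{a(F-\E F)}\le e^{a^2n/4}\qquad\text{for all }a\in\rr . \]
Hence for $s>0$ each of the events $\pm(F-\E F)\ge s$ has probability at
most $e^{-s^2/n}$.
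\end{lemma}

\begin{proof}
(a) Given the values of $u$ outside $I$, its restriction to $I$ has the law
of $v$ conditioned on a decreasing event. Since $\co(I)$ is a sublattice of
$[0,1]^I$, the FKG inequality \cite{preston} shows that this law is
stochastically smaller than that of $v$. Stochastic domination is equivalent
to the existence of the coupling.

(b) Use \eqref{eq:u}, and put $G=\E[F\mid T]$. Changing one of the $n$
independent points changes the sorted vector $(t_j)$ by at most $1$ in the
$\ell^1$ norm. The method of bounded differences \cite{mcd} gives
$\E[e^{a(F-G)}\mid T]\le e^{a^2n/8}$. It remains to prove the same bound for
$G-\E G$.

Reveal the positions of $n,n-1,\dots,1$ in $T$ one at a time. Suppose that
those of $n,\dots,m+1$ are known, and let $I$ be the remaining ideal.
Condition also on $t_m,\dots,t_n$, which are independent of $T$. If $T(b)=m$,
then $u|_I$ has the law of $t_mu_b$, where $u_b(b)=1$ and $u_b$ is uniform on
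$\co(I\setminus b)$ elsewhere. By (a), $u_b$ can be coupled with a uniform
point $v$ of $\co(I)$ so that $u_b\ge v$. Then
\[ \E\|u_b-v\|_1=\Bigl(1+\frac{m-1}{2}\Bigr)-\frac m2=\frac12 . \]
The law of $v$ does not depend on $b$. So the conditional means of $F$ for
the various choices of $b$ differ by at most $1$, and this remains true
after averaging over $t_m,\dots,t_n$. Each of the $n$ martingale increments
of $G$ thus ranges over an interval of length at most $1$. By Hoeffding's
lemma, each contributes a factor of at most $e^{a^2/8}$.
\end{proof}

\begin{corollary}\label{cor:conc}
Suppose that all contents of $\theta$ lie in $[-D,D]$. Let $1\le k<n$ and
$L_k=\max_{[0,1]}|w_k'|$. Then for $s>0$,
\[ P_\theta\bigl(|\Sigma_{k+1}(\nu)-\Sigma_{k+1}(\theta)|\ge s\bigr)
   \le2\exp\Bigl(-\frac{s^2}{nL_k^2D^{2k}}\Bigr). \]
\end{corollary}

\begin{proof}
The function $Y(u)=\sum_b\ct(b)^kw_k(u(b))$ has Lipschitz constant at most
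$L_kD^k$ in the $\ell^1$ norm. By Theorem~\ref{thm:exact}, Jensen's
inequality, and Lemma~\ref{lem:poly}(b),
\[ \E\,e^{a(\Sigma_{k+1}(\nu)-\Sigma_{k+1}(\theta))}\le\E\,e^{a(Y-\E Y)}
   \le e^{a^2nL_k^2D^{2k}/4}. \]
Apply Markov's inequality with $a=\pm2s/(nL_k^2D^{2k})$.
\end{proof}

We record one more fact for later use. Let $H$ be the largest size of a
chain of $\theta$, and let $\rk(b)$ be the largest size of a chain with top
element $b$. Since $\rk$ is strictly order-preserving,
\begin{equation}\label{eq:cube}
 \rk+[-1,0]^\theta\subseteq H\,\co(\theta).
\end{equation}

\section{Asymptotics of $\chi^{\lambda/\mu}$.}\label{sec3}
Fix $A>0$. Let $\cd_A$ be the space of order ideals of $[0,A]^2$, taken up
to null sets, with distance $\area(\omega\triangle\omega')$. It is compact.
The \emph{free cumulants} $R_k(\omega)$ of $\omega\in\cd_A$ are defined by
requiring $1/z+\sum_{k\ge2}R_k(\omega)z^{k-1}$ to be the compositional
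inverse of
\[ \frac1z\exp\iint_\omega\frac{dx\,dy}{(z-y+x)^2}. \]
They are continuous on $\cd_A$ and separate its points \cite{biane}. For
instance, $R_2$ is the area and $R_3=2\iint_\omega(y-x)\,dx\,dy$.

Identify the cell $(i,j)$ with the square $[i-1,i]\times[j-1,j]$, and write
$\tilde\nu$ for the diagram of $\nu$ scaled by $n^{-1/2}$. Biane's formula
for ordinary shapes is as follows.

\begin{theorem}[Biane \cite{biane}]\label{thm:biane}
Fix $A$ and $\rho$. Uniformly over $\nu\vdash n$ with $\tilde\nu\in\cd_A$,
\[ \hc^\nu(\rho)=n^{-d(\rho)/2}\Bigl(\prod_iR_{\rho_i+1}(\tilde\nu)
   +O(1/n)\Bigr). \]
\end{theorem}

Let $\theta^n=\lambda^n/\mu^n$ be a sequence of skew shapes, where
$\theta^n$ has $n$ cells. We write $\theta^n\to\omega/\pi$ if the diagrams
of $\lambda^n$ and $\mu^n$, scaled by $n^{-1/2}$, lie in some $\cd_A$ and
converge there to $\omega$ and $\pi$. No smoothness or rate of convergence is
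assumed. For a function $u$ on $\theta^n$, let $\tilde u$ be the step
function on $[0,A]^2$ that equals $u(b)$ on the scaled cell $b$ and $0$
elsewhere.

We need the existence of a limit surface for the unrectified tableau.
Results of this kind are due to Biane \cite{biane} and to Pittel and Romik
\cite{p-r} for ordinary shapes, and to Sun \cite{sun} for skew shapes; see
also \cite{gord,mpt}. We include a short derivation in the generality
required here.

\begin{lemma}\label{lem:surface}
Let $\theta^n\to\omega/\pi$, and let $u$ be uniform on $\co(\theta^n)$. Then
$\E\|\tilde u-U\|_{L^1}\to0$ for a function $U$ that depends only on
$\omega$ and $\pi$.
\end{lemma}

\begin{proof}
Fix $0<\delta\le1/4$ and let $M=\lceil2A\sqrt n/\delta\rceil$, so that
$H\le\delta M$. Let $S$ be a uniform semistandard tableau of shape
$\theta^n$ with entries at most $M$. Such tableaux are the lozenge tilings of
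a parallelogram with dents on two opposite sides, the dents being given by
$\mu^n$ and $\lambda^n$. The height function records the diagrams
$\mu^n\cup\{S\le j\}$ for $0\le j\le M$. The variational principle
\cite{ckp}, \cite[Lecture~5]{gorin} states that if the scaled regions and
their boundary heights converge, then the scaled height function converges
uniformly, in probability, to a function determined by the limiting data.
Hence $\tilde S/M$ converges in $L^1$, in probability, to a function
$U_\delta$ that does not depend on the sequence $\theta^n$.

By \eqref{eq:cube}, the unit cubes $S+\rk+[-1,0]^{\theta^n}$ lie in
$(M+H)\co(\theta^n)$, and their interiors are disjoint. Their number is at
least $(M-H)^nZ(\theta^n)$, since $v\mapsto\lfloor v\rfloor+\rk$ maps
$(M-H)\co(\theta^n)$ to the set of our tableaux with fibers of volume at most
$1$. So the cubes fill at least the fraction
\[ \Bigl(\frac{1-\delta}{1+\delta}\Bigr)^n\ge e^{-3\delta n} \]
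of $(M+H)\co(\theta^n)$. If $(M+H)u$ lies in the cube of $S$, then
$|u-S/M|\le\delta$ in every cell. It follows that for large $n$,
\[ \Pb\bigl(\|\tilde u-U_\delta\|_{L^1}\le2\delta\bigr)\ge
   \tfrac12e^{-3\delta n}. \]
Lemma~\ref{lem:poly}(b), applied to $F=n\|\tilde u-U_\delta\|_{L^1}$, now
gives
\[ \limsup_{n\to\infty}\E\|\tilde u-U_\delta\|_{L^1}\le
   2\delta+\sqrt{3\delta}. \]
Thus $U_\delta$ is Cauchy in $L^1$ as $\delta\to0$, and its limit $U$ has
the stated property.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\theta^n\to\omega/\pi$, and let $U$ be as in Lemma~\ref{lem:surface}.

\textup{(a)} There is a unique $\omega\ominus\pi\in\cd_A$ such that
\begin{equation}\label{eq:main}
 R_{k+2}(\omega\ominus\pi)=\iint_{\omega\setminus\pi}(y-x)^k\,
 w_k(U(x,y))\,dx\,dy,\qquad k\ge0 .
\end{equation}

\textup{(b)} For each $\epsilon>0$ there is $\gamma>0$ such that for large
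$n$,
\[ P_{\theta^n}\bigl(\area(\tilde\nu\,\triangle\,(\omega\ominus\pi))
   >\epsilon\bigr)\le e^{-\gamma n}. \]

\textup{(c)} For each fixed partition $\rho$,
\[ \chi^{\theta^n}(\rho,1^{n-|\rho|})=f^{\theta^n}n^{-d(\rho)/2}
   \Bigl(\prod_iR_{\rho_i+1}(\omega\ominus\pi)+o(1)\Bigr). \]

\textup{(d)} Uniformly over all $\theta=\lambda/\mu$ with $n$ cells such that
$\lambda$ has at most $A\sqrt n$ rows and columns,
\[ \hc^\theta(\rho)=\prod_i\hc^\theta(\rho_i)
   +O\bigl(n^{-d(\rho)/2-1}\bigr). \]
\end{theorem}

\begin{proof}
We begin with (d). If $c^\lambda_{\mu\nu}\ne0$ then $\nu\subseteq\lambda$,
so $\tilde\nu\in\cd_A$. Put $\xi_k=n^{(k-1)/2}\hc^\nu(k)$. By
Theorem~\ref{thm:biane}, $\xi_k$ is bounded and
\begin{equation}\label{eq:xi}
 \xi_k=R_{k+1}(\tilde\nu)+O(1/n),\qquad
 n^{d(\rho)/2}\hc^\nu(\rho)=\prod_i\xi_{\rho_i}+O(1/n).
\end{equation}
Corollary~\ref{cor:conc} with $D=A\sqrt n$ gives a constant $\gamma_k>0$,
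depending only on $A$ and $k$, such that
\begin{equation}\label{eq:tail}
 \Pb(|\xi_k-\E\xi_k|\ge s)\le2e^{-\gamma_ks^2n},\qquad s>0 .
\end{equation}
In particular $\xi_k$ has variance $O(1/n)$. Expand $\prod_i\xi_{\rho_i}$
about the means. The linear terms have mean zero, and the higher terms have
mean $O(1/n)$ by the Cauchy--Schwarz inequality. So
$\E\prod_i\xi_{\rho_i}=\prod_i\E\xi_{\rho_i}+O(1/n)$, and (d) follows from
\eqref{eq:avg} and \eqref{eq:xi}.

Now let $\theta=\theta^n$, and let $r_{k+2}$ be the integral in
\eqref{eq:main}. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:surface},
\begin{equation}\label{eq:mean}
 \E\xi_{k+1}=\frac{n^{k+1}}{(n)_{k+1}}\cdot\frac1n\,\E\sum_{b\in\theta^n}
 \Bigl(\frac{\ct(b)}{\sqrt n}\Bigr)^kw_k(u(b))\longrightarrow r_{k+2}.
\end{equation}
Let $C_K$ be the compact set of $\kappa\in\cd_A$ such that
$|R_k(\kappa)-r_k|\le1/K$ for $2\le k\le K$. By \eqref{eq:xi},
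\eqref{eq:tail}, and \eqref{eq:mean}, for each fixed $K$ the probability that
$\tilde\nu\notin C_K$ is exponentially small in $n$. Hence the decreasing
sets $C_K$ are nonempty. Their intersection is a single point, since the
$R_k$ separate points, and this proves (a). By compactness, every
neighborhood of that point contains some $C_K$, which proves (b). Finally,
(c) follows from (d) and \eqref{eq:mean}.
\end{proof}

There are only $e^{O(\sqrt n)}$ partitions of $n$. So (b) also shows that
any $\nu$ giving the largest term of \eqref{eq:lr} converges to
$\omega\ominus\pi$. Given its shape, the rectified tableau is uniformly
distributed. By Lemma~\ref{lem:surface} it therefore has a limit surface as
well.

If $\theta$ is disconnected, then the restrictions of $u$ to the components
are uniform on their own order polytopes, and the cumulants \eqref{eq:main}
add. For two ordinary shapes this is Biane's description of the outer product
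by free convolution.

Theorem~\ref{thm:main} yields the skew analogue of the expansion in
\cite[\S3]{st-skew}.

\begin{corollary}
Let $\theta^n\to\omega/\pi$, and fix an SYT $T$ of shape $\alpha\vdash k$,
where $k\ge2$. The number of SYT of shape $\theta^n$ whose rectification
contains $T$ is
\[ f^{\theta^n}\left(\frac{f^\alpha}{k!}
 +\frac{3\chi^\alpha(2,1^{k-2})}{(k-2)!\,\sqrt n}
 \iint_{\omega\setminus\pi}(y-x)(2U-1)\,dx\,dy+o(n^{-1/2})\right). \]
\end{corollary}

\begin{proof}
The number is $\sum_\nu c^{\lambda^n}_{\mu^n\nu}f^{\nu/\alpha}$. By
\cite[Thm.~3.1]{st-skew} this equals
\[ \sum_{\rho\vdash k}z_\rho^{-1}\chi^{\theta^n}(\rho,1^{n-k})
   \chi^\alpha(\rho). \]
Apply Theorem~\ref{thm:main}(c), noting that $w_1(t)=6(2t-1)$.
\end{proof}

\section{Shapes with short rows and columns.}\label{sec4}
We now drop all assumptions on $\lambda$ and $\mu$ separately, and suppose
only that every row and column of $\theta$ has at most $h$ cells. The
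rectangle spanned by two comparable cells of $\theta$ lies in $\theta$. Hence
$H\le2h$, and at most $h^2$ cells of $\theta$ are less than or equal to any
given cell. Let $m_k(\rho)$ be the number of parts of $\rho$ equal to $k$.

\begin{lemma}\label{lem:cone}
If $\rho$ has no part equal to $1$, then for every $\epsilon>0$,
\[ |\Sigma_\rho(\theta)|\le\epsilon^{-d(\rho)}e^{8\epsilon hn}
   \prod_{k\ge2}m_k(\rho)! . \]
\end{lemma}

\begin{proof}
Let $\tau=(\rho,1^{n-|\rho|})$ and $\ell=\ell(\tau)=n-d(\rho)$. Let
$\mathcal B$ be the set of border-strip tableaux of shape $\theta$ whose type
is a rearrangement of $\tau$. The Murnaghan--Nakayama rule applies to each
rearrangement, so
\begin{equation}\label{eq:mn}
 |\mathcal B|\ge\frac{\ell!}{\prod_{k\ge1}m_k(\tau)!}\,|\chi^\theta(\tau)| .
\end{equation}
We bound $|\mathcal B|$ by a volume, as in Steiner's formula for parallel
bodies. Given $B\in\mathcal B$ and $0<t_1<\dots<t_\ell<1$, define
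$u\in\co(\theta)$ to be $t_i$ on the $i$th strip of $B$. There are $d(\rho)$
pairs $b<b'$ of adjacent cells lying in a common strip. For each of them
choose $s_{bb'}\in(0,\epsilon)$, and put
\[ v=u+\sum s_{bb'}(e_b-e_{b'})\in\rr^\theta, \]
where the $e_b$ are the unit vectors. The linear map $(t,s)\mapsto v$ has
determinant $\pm\prod_i\tau_i$. So the set $V_B$ of these points $v$ has
volume at least $\epsilon^{d(\rho)}/\ell!$.

For every $u'\in\co(\theta)$ we have
\[ \langle v-u,u'-u\rangle=\sum s_{bb'}\bigl(u'(b)-u'(b')\bigr)\le0 . \]
Thus $u$ is the point of $\co(\theta)$ nearest to $v$. Since $u$ determines
$B$, the sets $V_B$ are disjoint. They lie in
$\co(\theta)+[-2\epsilon,2\epsilon]^\theta$, which by \eqref{eq:cube} is
contained in a translate of $(1+4\epsilon H)\co(\theta)$. Hence
\[ |\mathcal B|\,\epsilon^{d(\rho)}/\ell!\le e^{8\epsilon hn}f^\theta/n! . \]
Combine this with \eqref{eq:mn}, using $m_1(\tau)=n-|\rho|$.
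\end{proof}

Let $\Omega$ be the Logan--Shepp--Vershik--Kerov shape of area $1$.

\begin{theorem}\label{thm:thin}
We have
\[ 1\le\frac{n!}{(f^\theta)^2}\sum_\nu(c^\lambda_{\mu\nu})^2
   \le2e^{87h\sqrt n}. \]
If $h=o(\sqrt n)$, then for each $\epsilon>0$ the probability
$P_\theta(\area(\tilde\nu\triangle\Omega)>\epsilon)$ is exponentially small
in $n$.
\end{theorem}

\begin{proof}
Call the middle expression $N$. The lower bound is the Cauchy--Schwarz
inequality applied to \eqref{eq:lr}. By the orthogonality of characters,
\[ N=\sum_\rho\frac{\Sigma_\rho(\theta)^2}{z_\rho\,(n)_{|\rho|}}, \]
summed over $\rho$ with $|\rho|\le n$ and no part equal to $1$. We have
$(n)_{|\rho|}\ge(n/e)^{|\rho|}$ and $|\rho|\le2d(\rho)$. Also
$\prod_km_k(\rho)!$ is at most $z_\rho$ and at most $n^{\ell(\rho)}$.
Lemma~\ref{lem:cone} with $\epsilon=2e/\sqrt n$ therefore bounds the term
indexed by $\rho$ by $4^{-d(\rho)}e^{32eh\sqrt n}$. At most $2^d$ of the
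partitions $\rho$ have $d(\rho)=d$, and $32e<87$. This gives the upper bound.

Under Plancherel measure $\mathrm{Pl}$, the event $\mathcal E$ that
$\area(\tilde\nu\triangle\Omega)>\epsilon$ has probability exponentially small
in $n$. Indeed, let $g$ be the difference between the profiles of
$\tilde\nu$ and $\Omega$, as functions of the content. By \cite{v-k},
$\mathrm{Pl}(\nu)\le e^{-nJ+o(n)}$, where $J$ is a positive linear combination
of
\[ \iint\Bigl(\frac{g(s)-g(t)}{s-t}\Bigr)^2ds\,dt\quad\text{and}\quad
   \int_{|s|>2}g(s)\,\mathrm{arccosh}\,|s/2|\,ds . \]
Since $g$ is $2$-Lipschitz and is nonnegative for $|s|>2$, the condition
$J\to0$ forces $\int|g|\to0$. Summing over the $e^{o(n)}$ partitions gives the
claim. Finally, $P_\theta(\mathcal E)^2\le N\cdot\mathrm{Pl}(\mathcal E)$ by
the Cauchy--Schwarz inequality.
\end{proof}

To treat the first rows of $\nu$ we need a bound that is multiplicative over
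cycles.

\begin{lemma}\label{lem:char}
If $\rho$ has no part equal to $1$, then
\[ |\Sigma_\rho(\theta)|\le(8ehn)^{m_2(\rho)}
   \prod_{k\ge3}\bigl(knh^{2k-2}\bigr)^{m_k(\rho)} . \]
\end{lemma}

\begin{proof}
The case $\rho=\emptyset$ is trivial. For $\rho=(2^m)$, take
$\epsilon=m/(8hn)$ in Lemma~\ref{lem:cone}.

Let $b$ be a maximal cell of $\theta$, let $I=\{b'\in\theta:b'<b\}$, and let
$u$ be uniform on $\co(\theta\setminus b)$. By Lemma~\ref{lem:poly}(a),
\[ \frac{Z(\theta)}{Z(\theta\setminus b)}=\E\bigl[1-\max_Iu\bigr]
   \ge\frac1{|I|+1}\ge h^{-2}, \]
where an empty maximum is $0$. Now let $R$ be a border strip of size $k$ that
can be removed from the outer boundary of $\theta$. It contains a maximal
cell $b$ of $\theta$. Removing its other cells one at a time gives
$Z(\theta\setminus R)\le h^{2k-2}Z(\theta\setminus b)$. Each $b$ lies in at
most $k$ such strips, and $\sum_bZ(\theta\setminus b)=nZ(\theta)$, summed over
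the maximal cells. Hence
\[ \sum_RZ(\theta\setminus R)\le knh^{2k-2}Z(\theta). \]
The Murnaghan--Nakayama rule reads
\[ Z(\theta)\,\Sigma_{\rho\cup(k)}(\theta)
   =\sum_R\pm Z(\theta\setminus R)\,\Sigma_\rho(\theta\setminus R), \]
and the lemma follows by induction on the number of parts greater than $2$.
\end{proof}

Let $\zeta_1>\zeta_2>\cdots$ be the points of the Airy point process, so that
$\zeta_1$ has the Tracy--Widom GUE distribution.

\begin{theorem}\label{thm:tw}
Let $\theta$ run through any sequence of skew shapes with $n\to\infty$ and
$h=o(n^{1/6})$, and let $\nu$ have law $P_\theta$. Then for every fixed $r$,
\[ \Bigl(\frac{\nu_1-2\sqrt n}{n^{1/6}},\dots,
   \frac{\nu_r-2\sqrt n}{n^{1/6}}\Bigr)\longrightarrow
   (\zeta_1,\dots,\zeta_r) \]
in distribution.
\end{theorem}

\begin{proof}
For Plancherel measure the statement is proved in \cite{boo,joh,ok1}. We
compare $P_\theta$ with Plancherel measure through moments of Jucys--Murphy
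elements, which Okounkov \cite{ok1} introduced for the study of the first
rows.

Put $x_i=(\nu_i-i-2\sqrt n)/n^{1/6}$ for all $i\ge1$. Fix
$\tau_1,\dots,\tau_r>0$, let $q_j=\exp(\tau_jn^{-1/6})$, and define
\[ F(\nu)=\prod_{j=1}^r\sum_{i\ge1}e^{\tau_jx_i}
 =\prod_{j=1}^rq_j^{-2\sqrt n}\Bigl(\frac1{q_j-1}
   +(1-q_j^{-1})\sum_{b\in\nu}q_j^{\ct(b)}\Bigr). \]
We use this definition for partitions $\nu$ of every size, keeping $n$ fixed.
We claim that
\begin{equation}\label{eq:claim}
 \E_{\mathrm{Pl}}F=O(1),\qquad\E_\theta F-\E_{\mathrm{Pl}}F\to0 .
\end{equation}

Replace $\sum_bq_j^{\ct(b)}$ by $\sum_{i=1}^Nq_j^{X_i}$ in the formula for
$F$. This gives a central element $F_N\in\rr\fs_N$, which acts as $F(\nu)$ in
the representation indexed by $\nu\vdash N$. Since $q_j>1$, both $F_N$ and
$F_{N+1}-F_N$ have nonnegative coefficients. Now $\E_\theta F$ is the value of
$\chi^\theta/f^\theta$ on $F_n$, and $\E_{\mathrm{Pl}}F$ is the coefficient of
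the identity in $F_n$.

Let $M=\lceil n^{1/6}\rceil$. For a permutation $\sigma$, let $\psi(\sigma)$
be the product of $M(2\sqrt n)^{-k}$ over its cycles of length $k\ge2$, and
extend $\psi$ linearly. Write $h=\eta n^{1/6}$, so that $\eta\to0$. By
Lemma~\ref{lem:char} and $(n)_{|\rho|}\ge(n/e)^{|\rho|}$, the ratio
$|\chi^\theta(\sigma)|/(f^\theta\psi(\sigma))$ is bounded by a product over the
nontrivial cycles of $\sigma$, with factors
\[ 32e^3\eta\quad(k=2),\qquad
   k(2e)^k\eta^{2k-2}n^{(3-k)/6}\quad(k\ge3). \]
These tend to $0$ uniformly in $k$. Consequently
\[ \E_{\mathrm{Pl}}F\le\psi(F_n),\qquad
   |\E_\theta F-\E_{\mathrm{Pl}}F|=o(\psi(F_n)), \]
and for \eqref{eq:claim} it suffices to show that $\psi(F_n)=O(1)$.

Define two specializations of the power sums by
\[ p_1(\alpha)=p_1(\beta)=\sqrt n,\qquad
   p_k(\alpha)=M2^{-k},\quad p_k(\beta)=0\quad(k\ge2). \]
Both are nonnegative on Schur functions, since $\alpha$ consists of $M$
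variables equal to $1/2$ together with an exponential specialization. The
numbers $\psi(F_N)$ increase with $N$, and a Poisson variable of mean $n$ is at
least $n$ with probability at least $1/2$. Using
$p_\rho=\sum_\nu\chi^\nu(\rho)s_\nu$, we get
\[ \tfrac12\psi(F_n)\le\sum_Ne^{-n}\frac{n^N}{N!}\psi(F_N)
   =\sum_\nu e^{-n}s_\nu(\alpha)s_\nu(\beta)F(\nu). \]
The right-hand side is the mean of $F$ under a Schur measure. By \cite{ok2},
under this measure the set $\{\nu_i-i\}$ is a determinantal point process,
whose kernel is given by
\begin{equation}\label{eq:kernel}
 \sum_{l,m\in\mathbb Z}K(l,m)z^lw^{-m}=\frac{w}{z-w}\,
 \frac{\Phi(z)}{\Phi(w)},\qquad0<|w|<|z|<2 .
\end{equation}
Here $\Phi(z)=\exp\bigl(\sqrt n(z-z^{-1})+Mg(z)\bigr)$ and
$g(z)=\sum_{k\ge2}(z/2)^k/k$.

Let $q=\exp(\tau n^{-1/6})$ with $\tau>0$ fixed, and let $|\phi|\le\pi$. Then
\[ \mathrm{Re}\,g(q^{\pm1/2}e^{i\phi})=g(1)+O(n^{-1/6}+\phi^2), \]
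and $\sqrt n(q^{1/2}-q^{-1/2})=\tau n^{1/3}+O(1)$. So there are constants
$C,\gamma>0$ such that, with either sign throughout,
\begin{equation}\label{eq:phi}
 \bigl|e^{-Mg(1)}\Phi(q^{\pm1/2}e^{i\phi})\bigr|^{\pm1}
 \le Cq^{\sqrt n}\exp(-\gamma n^{1/3}\phi^2).
\end{equation}
Define
\[ K_{jk}(l,m)=q_j^{l/2-\sqrt n}\,K(l,m)\,q_k^{m/2-\sqrt n}. \]
On the circles $|z|=q_j^{1/2}$ and $|w|=q_k^{-1/2}$ we have
$|z-w|^{-1}=O(n^{1/6})$, while each angular integral of the Gaussian factor in
\eqref{eq:phi} is $O(n^{-1/6})$. Parseval's identity applied to
\eqref{eq:kernel} thus shows that $K_{jk}$ has bounded Hilbert--Schmidt norm.
Integrating \eqref{eq:kernel} along $z=q_jw$ shows in the same way that
$\sum_lK_{jj}(l,l)=O(1)$.

The mean of
\begin{equation}\label{eq:fact}
 \sum_{i_1,\dots,i_r\ \mathrm{distinct}}
 e^{\tau_1x_{i_1}+\dots+\tau_rx_{i_r}}
\end{equation}
under the Schur measure is $\sum_{l_1,\dots,l_r}\det[K_{jk}(l_j,l_k)]$. Expand
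the determinant over permutations. A fixed point contributes a bounded
diagonal sum. A longer cycle contributes the trace of a product of at least
two of the $K_{jk}$, which is at most the product of their Hilbert--Schmidt
norms. So the mean of \eqref{eq:fact} is bounded. Grouping equal indices
writes $F$ as a finite sum of expressions of the form \eqref{eq:fact}. Hence
$\psi(F_n)=O(1)$, and \eqref{eq:claim} is proved.

It remains to pass from moments to distributions. Since the $x_i$ decrease,
\[ \sum_{i>I}e^{\tau x_i}\le\frac1I\Bigl(\sum_ie^{\tau x_i/2}\Bigr)^2 . \]
The bounds $\E_{\mathrm{Pl}}F=O(1)$, for all choices of $r$ and the $\tau_j$,
therefore control both the tails of the sums and uniform integrability. By
the Plancherel case of the theorem, $\E_{\mathrm{Pl}}F$ converges to the
corresponding moment of the Airy process, and by \eqref{eq:claim} so does
$\E_\theta F$. By inclusion--exclusion the same holds for the means of
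\eqref{eq:fact} under $P_\theta$.

These means are the Laplace transforms of the factorial moment measures of
$\{x_i\}$. By the continuity theorem those measures, weighted by the
exponential of the sum of the coordinates, converge weakly. Hence the joint
factorial moments of the numbers of points in finitely many disjoint
intervals, each bounded below, converge to their Airy values. The Airy counts
have finite exponential moments, so they are determined by their moments.
Thus the counts converge jointly in distribution, and so do
$x_1,\dots,x_r$.
\end{proof}

The reading words of the SYT of a border strip are exactly the permutations
with a given descent set, and $\nu_1$ is the length $\mathrm{is}(w)$ of the
longest increasing subsequence of the reading word $w$. We obtain the
following.

\begin{corollary}
Let $S_n\subseteq\{1,\dots,n-1\}$, and suppose that the longest run of
consecutive integers in $S_n$ or in its complement has length $o(n^{1/6})$.
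Let $w$ be uniform among the permutations in $\fs_n$ with descent set $S_n$.
Then $(\mathrm{is}(w)-2\sqrt n)/n^{1/6}$ converges to the Tracy--Widom GUE
distribution. In particular, this holds for alternating permutations.
\end{corollary}

Taking $\theta$ to be a union of disconnected rows gives the same conclusion
for weakly increasing subsequences of a random permutation of any multiset
whose multiplicities are $o(n^{1/6})$.

This last example also shows that our hypotheses on $h$ are sharp. Fix $a>0$,
and take a uniform word of length $n$ in $\lfloor n^{5/6}/a\rfloor$ letters.
With probability tending to $1$, all multiplicities are at most $2an^{1/6}$.
Yet by \cite[Thm.~1.7]{joh}, $(\nu_1-2\sqrt n)/n^{1/6}$ converges to
$\zeta_1+a$. So Theorem~\ref{thm:tw} fails under the hypothesis
$h\le2an^{1/6}$, however small $a$ is. Likewise, words in
$\lfloor\sqrt n/a\rfloor$ letters have a limit shape different from $\Omega$
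\cite{biane2}, so $o(\sqrt n)$ cannot be weakened in Theorem~\ref{thm:thin}.

Two cases are not settled here. We do not know whether Theorem~\ref{thm:tw}
holds for all $h=o(\sqrt n)$ once the centering is allowed to depend on
$\theta$. We also have no limit theorem for shapes that have rows or columns
of order $\sqrt n$ but do not fit in a square of side $O(\sqrt n)$.

\end{document}
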